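\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\Mset}[1]{\left\{\!\!\left\{#1\right\}\!\!\right\}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\pd}{\mathsf{PD}}
\newcommand{\wz}{w_*^{(0)}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\poly}{poly}

\title{On the Reconstruction of the Spectrum of a Graph\\ from Its Polynomial Deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial deck of a graph consists of the characteristic polynomials of its
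vertex-deleted subgraphs. In 1973, Cvetkovi\'c asked whether it determines the
characteristic polynomial of the graph itself. We prove that it does so up to
$O(\log n)$ bits: for every graph on $n\ge3$ vertices, at most $n^4$ characteristic
polynomials are compatible with the polynomial deck, and a list of this size containing all
of them can be computed in deterministic polynomial time. The previously known general
results determine the missing coefficient modulo $2$ or $4$. As an application, all graphs with a
given polynomial deck and an irreducible characteristic polynomial can be found in
polynomial time. We also show that Cvetkovi\'c's question is exactly the question whether closed walks of
length less than $n$ suffice to characterize the bottom level of the spectral hierarchy of
Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky.
\end{abstract}

\section{Introduction}\label{s:intro}

The eigenvalues of a graph can be supplemented with information about its eigenvectors
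in many ways, and the resulting isomorphism invariants differ in strength.
Building on work of F\"urer \cite{Fuerer}, Arvind, Fuhlbr\"uck, K\"obler, and Verbitsky
\cite{AFKV} arranged such invariants in a hierarchy and described its levels in terms of
walk counts. Gai et al.\ \cite{Gai} have since shown that this hierarchy is strict, and Xiang
\cite{Xiang} has proved that already the generalized spectrum identifies almost all graphs.
Here we are concerned with the bottom level of the hierarchy, and with statements that
hold for \emph{all} graphs.

The bottom level is the classical invariant $\ea$, made up of the eigenvalues and the angles
of a graph \cite{CRS}. Its combinatorial counterpart in \cite{AFKV} is the invariant $\wz$.
For each vertex of an $n$-vertex graph, $\wz$ records the numbers of closed walks of lengths
$0,1,\ldots,n-1$ from this vertex. The two invariants are equivalent once closed walks of length $n$
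are recorded as well. Whether this last length can be dispensed with looks like a technicality.
As we explain in Section~\ref{ss:hierarchy}, it is in fact a well-known open problem in disguise.

Let $\phi_G(z)=\det(zI-A)$ be the characteristic polynomial of a graph $G$ with adjacency matrix $A$.
The \emph{polynomial deck} of $G$ is the multiset
\[
\pd(G)=\Mset{\phi_{G-i}}_{i\in V(G)}.
\]
The \emph{polynomial reconstruction problem}, posed by Cvetkovi\'c in 1973 (see \cite{GC,SS}) as a spectral analog of
the Kelly--Ulam conjecture, asks whether $\pd(G)$ determines $\phi_G$ when $n\ge3$.
All coefficients of $\phi_G$ are easily recovered except for the constant term, which is
$\pm\det A$. The answer is known to be positive for special classes such as
regular graphs, trees, and unicyclic graphs; see the survey by Sciriha and Stani\'c \cite{SS}.
It is also positive if more data are supplied. Tutte \cite{Tutte} recovers $\phi_G$ from the
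isomorphism types of the graphs $G-i$, and Hagos \cite{Hagos} recovers it from the characteristic polynomials of
these graphs and their complements. Spier \cite{Spier} turned the latter result into an efficient algorithm.

Very little is known about what the polynomial deck alone says about an arbitrary graph.
Spier \cite{Spier} proves that it determines the constant term modulo~$2$, and modulo~$4$ if
$n$ is even or a rank condition holds. He notes that, to his knowledge, there is no other nontrivial information on the
constant terms in an arbitrary counterexample. These congruences fix at most two bits of a number that
may have order of $n\log n$ bits. We are not aware of any subexponential bound, valid for
all graphs, on the number of values that remain possible.

Our main result (Theorem~\ref{thm:main}) is that at most $n^4$ values remain possible, and that
they can be listed in polynomial time. In other words, the polynomial deck of every graph determines
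the spectrum up to $4\log_2n$ bits. This does not settle Cvetkovi\'c's problem,
which asks for a list of size one. However, it is enough for recovering graphs themselves.
Tutte \cite{Tutte} showed that a graph with irreducible characteristic polynomial is
reconstructible from its vertex-deleted subgraphs. We show that the spectra of these subgraphs
suffice to find such a graph, among at most $n^4$ candidates, in polynomial time
(Corollary~\ref{cor:graphs}).

Instead of the determinant, we aim at the largest eigenvalue $\lambda$. For a connected graph, the Perron vector
has entries $\sqrt{\phi_{G-i}(\lambda)}$, and positivity leaves no doubt about the signs of the square roots.
Summing the eigenvalue equations over all vertices eliminates the unknown edges and leaves only the
degrees, which the polynomial deck determines. Both facts are classical. Together they give a
single equation for $\lambda$ in which everything else is known (Section~\ref{ss:equation}).

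Clearing the radicals in this equation can produce a polynomial of exponential degree. We avoid this
by using Wronskians. The method of counting real zeros in this way goes back to Voorhoeve and van der Poorten \cite{VP}, and we use it
in the form due to Koiran, Portier, and Tavenas \cite{KPT} (Section~\ref{ss:count}). Wronskians were applied to sums of square
roots of polynomials by Kayal and Saha \cite{KS}, and the real zeros of such sums are the subject of the recent
paper \cite{BKLNZ}. We make no attempt to optimize the exponent~4.
The algorithm needs a further argument, because no polynomial-time
procedure is known for finding the sign of a sum of square roots. In Section~\ref{ss:find} we
show that our sum cannot stay close to zero over an interval of relevant length, so that approximate
evaluation is enough.

\section{Preliminaries}

\subsection{What the polynomial deck determines directly}\label{ss:direct}

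Throughout, $n\ge3$ and graphs have vertex set $\{1,\ldots,n\}$. We fix the polynomial deck of some graph
and enumerate it as $\phi_1,\ldots,\phi_n$. A \emph{realization} is a graph $G$ with $\phi_{G-i}=\phi_i$ for all $i$.
Every graph with the given polynomial deck is isomorphic to a realization.

Let $G$ be a realization with adjacency matrix $A$. The polynomial $\phi_i$ is the $i$-th diagonal entry of the
adjugate matrix $\adj(zI-A)$, and $\phi_G'=\phi_1+\cdots+\phi_n$. Therefore,
\begin{equation}\label{eq:psi}
\phi_G=\psi+c,\quad\text{where}\quad\psi(z)=\int_0^z\big(\phi_1(t)+\cdots+\phi_n(t)\big)\,dt .
\end{equation}
The polynomial $\psi\in\bZ[z]$ is the same for all realizations, and the integer $c$ is the only unknown.

Let $m$ be the number of edges of $G$ and $d_i$ be the degree of the vertex $i$. The coefficient of $z^{n-3}$
in $\phi_i$ is $d_i-m$, and the sum of these coefficients is $-(n-2)m$. Hence, the numbers $d_1,\ldots,d_n$
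can be computed from the deck and are the same for all realizations.

All roots of the polynomials $\phi_i$ are real and lie in $[-(n-2),n-2]$.
We denote the largest of all these roots by $\rho$. Note that $\rho\ge0$.

\begin{lemma}[folklore; cf.~\cite{CRS}]\label{lem:perron}
Let $\lambda$ be the largest eigenvalue of a realization $G$. Then $\rho\le\lambda\le n-1$, and
$\lambda>\rho$ if $G$ is connected. If $\lambda>\rho$, then the positive numbers
\begin{equation}\label{eq:u}
u_i=\sqrt{\phi_i(\lambda)/\phi_1(\lambda)},\qquad i=1,\ldots,n,
\end{equation}
belong to $\bQ(\lambda)$ and form a vector $u$ with $Au=\lambda u$.
\end{lemma}

\begin{proof}
The first sentence is part of the Perron--Frobenius theory. Let $\lambda>\rho$. Then $\phi_i(\lambda)>0$ for all $i$.
It follows that $\phi_G'(\lambda)>0$, so $\lambda$ is simple. By the spectral theorem,
$\adj(\lambda I-A)=\phi_G'(\lambda)\,vv^\top$ for a unit eigenvector $v$, which can be chosen non-negative.
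Comparing the diagonals gives $\phi_i(\lambda)=\phi_G'(\lambda)v_i^2$, whence $u=v/v_1$. Finally,
$v_i/v_1$ is the ratio of two entries in the first column of $\adj(\lambda I-A)$.
\end{proof}

We use the following standard algorithms, all of which run in deterministic polynomial time.
The real roots of rational polynomials can be isolated, approximated, and compared, and the sign of
another polynomial at such a root can be found \cite{BPR}. Polynomials can be factored over $\bQ$ \cite{LLL}
and over a number field that is given as part of the input \cite{Landau}. In particular, for a real algebraic number $\lambda>\rho$ we can decide whether
the numbers \eqref{eq:u} belong to $\bQ(\lambda)$ and, if so, write them as rational polynomials in $\lambda$.

\subsection{The polynomial deck and the spectral hierarchy}\label{ss:hierarchy}

Let $w_k(i,j)$ be the number of walks of length $k$ from $i$ to $j$. Let $\mu_1<\mu_2<\cdots$ be the
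distinct eigenvalues of $G$, and let $P_t$ be the orthogonal projection onto the eigenspace of $\mu_t$.
In the notation of \cite{AFKV},
\[
\wz(G)=\Mset{\big(w_0(i,i),\ldots,w_{n-1}(i,i)\big)}_{i\in V(G)},
\]
while $\ea(G)$ consists of the spectrum and the multiset of the tuples $(P_t(i,i))_t$ over all vertices $i$.
Two invariants are \emph{equivalent}, written $\equiv$, if each determines the other.

\begin{lemma}\label{lem:equiv}
$\wz\equiv\pd$, and $\ea$ is equivalent to the pair $(\phi_G,\pd(G))$.
\end{lemma}

\begin{proof}
Expanding the $i$-th diagonal entry of $(zI-A)^{-1}$ in two ways, we have
\[
\frac{\phi_{G-i}(z)}{\phi_G(z)}=\sum_t\frac{P_t(i,i)}{z-\mu_t}=\sum_{k\ge0}\frac{w_k(i,i)}{z^{k+1}}.
\]
The first equality gives the claim about $\ea$. Write $\phi_G=\sum_ja_jz^{n-j}$, where $a_0=1$.
For $j<n$, the coefficient of $z^{n-1-j}$ in $\phi_{G-i}$ equals $\sum_{k\le j}a_{j-k}w_k(i,i)$.
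Thus, once $a_0,\ldots,a_{n-1}$ are known, $\phi_{G-i}$ and $(w_k(i,i))_{k<n}$ determine each other.
These coefficients are determined by $\pd(G)$ according to \eqref{eq:psi}, and by $\wz(G)$ according to Newton's identities.
\end{proof}

\begin{remark}
The equivalence $\ea\equiv\wz$ is stated in the arXiv version of \cite{AFKV}, but the proof recovers the spectrum
from closed walks of length up to $n$, whereas $\wz$ stops at $n-1$. By Lemma~\ref{lem:equiv}, the statement as written is,
for $n\ge3$, equivalent to a positive answer to Cvetkovi\'c's problem. The proof is valid if length $n$ is added to the definition.
The higher levels of the hierarchy are not affected, because they have access to
$w_n(i,i)=\sum_jw_1(i,j)w_{n-1}(i,j)$.
\end{remark}

\section{List reconstruction of the spectrum}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given the polynomial deck of a graph on $n\ge3$
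vertices, outputs a list of at most $n^4$ polynomials containing the characteristic polynomial
of every graph with this polynomial deck.
\end{theorem}

The proof occupies Sections~\ref{ss:equation}--\ref{ss:find}. We first draw two corollaries.

\begin{corollary}\label{cor:bits}\hfill
\begin{enumerate}[\bf 1.]
\item Every value of $\wz$ is compatible with at most $n^4$ values of $\ea$.
\item From $\pd(G)$ one can compute in polynomial time a prime $p=O(n^9\log n)$ such that $\phi_G$
is computable in polynomial time from $\pd(G)$ and $\det A\bmod p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:equiv}. For Part 2, keep only the polynomials $\psi+c$ on the list with $|c|\le n^n$,
which is justified by Hadamard's inequality. The product of the pairwise differences of these constants is a
nonzero integer with $O(n^9\log n)$ bits. By Chebyshev's estimate, some prime $p=O(n^9\log n)$ does not divide it.
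\end{proof}

\begin{corollary}\label{cor:graphs}
For every $s\ge0$, a polynomial deck has at most $2^{s(s-1)/2}n^4$ connected realizations
whose largest eigenvalue has degree at least $n-s$ over $\bQ$. They can be listed in time $2^{s(s-1)/2}\poly(n)$.
In particular, there are at most $n^4$ realizations with irreducible characteristic polynomial,
and they can be listed in polynomial time.
\end{corollary}

\begin{proof}
Consider a polynomial on the list, and suppose that it is the characteristic polynomial of such a realization $G$.
Let $\lambda$ be its largest root and $r\ge n-s$ be the degree of $\lambda$. By Lemma~\ref{lem:perron}, we can compute the
eigenvector $u$ and write it as $u=U\ell$, where $\ell=(1,\lambda,\ldots,\lambda^{r-1})^\top$ and $U$ is a rational
$n\times r$ matrix. Let $M$ be the rational matrix with $M\ell=\lambda\ell$. The entries of $\ell$ are linearly independent over $\bQ$,
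so the equality $Au=\lambda u$ implies $AU=UM$. The $r$ Galois conjugates of $u$ lie in the column space of $U$ and
are eigenvectors of $A$ for distinct eigenvalues. Hence, $U$ has rank $r$.

Split the vertex set into parts $R$ and $S$ so that the rows of $U$ indexed by $R$ form an invertible matrix $U_R$.
In block form, $AU=UM$ reads
\[
A_{SR}U_R+A_{SS}U_S=U_SM,\qquad A_{RR}U_R+A_{SR}^\top U_S=U_RM.
\]
Given $A_{SS}$, the first equation determines $A_{SR}$, and then the second determines $A_{RR}$.
Since $|S|\le s$, there are at most $2^{s(s-1)/2}$ choices for $A_{SS}$. We try all of them for each polynomial on the list,
skipping a polynomial if one of the steps fails, and keep those matrices that give realizations of the required kind.
A graph with irreducible characteristic polynomial is connected, so the last statement is the case $s=0$.
\end{proof}

\subsection{An equation for the largest eigenvalue}\label{ss:equation}

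For real $z\ge\rho$, define
\begin{equation}\label{eq:F}
F(z)=\sum_{i=1}^n(z-d_i)\sqrt{\phi_i(z)}.
\end{equation}
This function depends only on the polynomial deck. It is continuous on $[\rho,\infty)$ and analytic on $(\rho,\infty)$.

\begin{lemma}\label{lem:key}
The largest eigenvalue $\lambda$ of any realization satisfies $\lambda=\rho$ or $F(\lambda)=0$.
The characteristic polynomial of this realization is $\psi-\psi(\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda>\rho$, and let $u$ be as in Lemma~\ref{lem:perron}. The $i$-th column of $A$ sums to $d_i$.
Adding up the coordinates of $\lambda u-Au=0$, we obtain $\sum_i(\lambda-d_i)u_i=0$.
Multiplication by $\sqrt{\phi_1(\lambda)}$ gives $F(\lambda)=0$.
The second statement follows from \eqref{eq:psi} and $\phi_G(\lambda)=0$.
\end{proof}

Next, we group the terms of $F$ into linearly independent functions. Write $\phi_i=h_i^2\gamma_i$,
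where $h_i$ and $\gamma_i$ are monic integer polynomials and $\gamma_i$ is square-free. Both are positive on
$(\rho,\infty)$. Let $g_1,\ldots,g_k$, where $k\le n$, be the distinct polynomials among $\gamma_1,\ldots,\gamma_n$. Then
\begin{equation}\label{eq:group}
F=f_1+\cdots+f_k,\quad\text{where}\quad f_a=q_a\sqrt{g_a}\quad\text{and}\quad q_a=\sum_{i:\,\gamma_i=g_a}(z-d_i)h_i .
\end{equation}
The summands of $q_a$ are monic of the same degree. Therefore, $q_a\ne0$ and
\begin{equation}\label{eq:deg}
2\deg q_a+\deg g_a=n+1,\qquad\deg g_a\le n-1 .
\end{equation}

\begin{lemma}\label{lem:indep}
The functions $f_1,\ldots,f_k$ are linearly independent on $(\rho,\infty)$.
\end{lemma}

\begin{proof}
Otherwise, take a nontrivial linear relation with the fewest terms. It involves at least two functions $f_a$ and $f_b$.
The monic square-free polynomials $g_a$ and $g_b$ are distinct, so some number $\xi$ is a root of exactly one of them.
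Continue the relation analytically along a loop that goes once around $\xi$ and around no other root of $g_1\cdots g_k$.
This changes the signs of some, but not all, of the terms. Adding the new relation to the old one
gives a shorter nontrivial relation, a contradiction.
\end{proof}

\subsection{Counting the solutions}\label{ss:count}

Let $W_j$ be the Wronskian of $f_1,\ldots,f_j$, that is, the determinant of the matrix with entries $f_a^{(r)}$ in row $r$ and column $a$,
where $0\le r<j$ and $1\le a\le j$. The Wronskian of linearly independent analytic functions does not
vanish identically. We write $Z(f)$ for the number of distinct zeros of $f$ in the interval under consideration,
which for us is $(\rho,\infty)$.

\begin{proposition}[Koiran, Portier, and Tavenas {\cite[Theorem 9]{KPT}}]\label{prop:kpt}
If $f_1,\ldots,f_k$ are linearly independent real analytic functions on an interval, then
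\[
Z(f_1+\cdots+f_k)\le k-1+2\sum_{j=1}^kZ(W_j).
\]
\end{proposition}

\begin{lemma}\label{lem:wronski}
For each $j\le k$, there is a nonzero polynomial $D_j\in\bZ[z]$ such that
\begin{equation}\label{eq:W}
W_j=2^{-j(j-1)/2}\,D_j\prod_{a=1}^jg_a^{3/2-j}.
\end{equation}
Moreover, $\deg D_1\le n$ and $\deg D_j\le j(j-1)n$ for $j\ge2$.
\end{lemma}

\begin{proof}
Induction on $r$ shows that $f_a^{(r)}=2^{-r}p_{a,r}\,g_a^{1/2-r}$, where
\[
p_{a,0}=q_a\quad\text{and}\quad p_{a,r+1}=2p_{a,r}'g_a+(1-2r)p_{a,r}g_a'.
\]
Thus, $p_{a,r}$ is an integer polynomial of degree at most $\deg q_a+r\deg g_a$.
Taking the factor $2^{-r}$ out of row $r$ and the factor $g_a^{3/2-j}$ out of column $a$, we obtain
\eqref{eq:W} with $D_j=\det\big(p_{a,r}\,g_a^{j-1-r}\big)$. This polynomial is nonzero by Lemma~\ref{lem:indep}.
For $j=1$, we have $D_1=q_1$. For $j\ge2$, it follows from \eqref{eq:deg} that each entry of the last determinant has degree at most
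\[
\deg q_a+(j-1)\deg g_a\le\frac{n+1}2+\Big(j-\frac32\Big)(n-1)\le(j-1)n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
$F$ has fewer than $n^4$ zeros in $(\rho,\infty)$.
\end{lemma}

\begin{proof}
The polynomials $g_a$ are positive on $(\rho,\infty)$, so $Z(W_j)\le\deg D_j$. Since $k\le n$, Proposition~\ref{prop:kpt} gives
\[
Z(F)\le n-1+2n+2n\sum_{j=2}^nj(j-1)=3n-1+\frac23\,n^2(n^2-1)<n^4 .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:key} and~\ref{lem:count} already show that the realizations of a polynomial deck have at most $n^4$ different
characteristic polynomials. It remains to find them.

\subsection{Finding the solutions}\label{ss:find}

Put $\delta=(2n)^{-n}$. For $z\in[-1,n+1]$, each $\phi_i(z)$ is a product of $n-1$ factors of absolute value at most $2n$. Hence,
\begin{equation}\label{eq:lip}
|\psi'(z)|\le n(2n)^{n-1}=\frac1{2\delta}\qquad\text{for }z\in[-1,n+1].
\end{equation}
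It will therefore suffice to locate $\lambda$ with error $O(\delta)$.

Each $\sqrt{\phi_i}$ extends holomorphically to the half-plane $\operatorname{Re}z>\rho$. On the part of this half-plane where $|z|\le2n$,
each term of \eqref{eq:F} has absolute value at most $(3n)^n$. Thus, the functions $F,f_1,\ldots,f_k$
are bounded there by $B=n(3n)^n$. If $f$ is any of them, Cauchy's estimate yields
\begin{equation}\label{eq:cauchy}
|f^{(r)}(z)|\le\frac{r!\,B}{(z-\rho)^r}\qquad\text{for }\rho<z\le n\text{ and }r\ge0 .
\end{equation}

Below, each occurrence of $\poly(n)$ stands for a polynomial that does not depend on the deck.

\begin{lemma}\label{lem:flat}
There is an absolute constant $C\in\mathbb N$ such that, for $\eta=2^{-n^C}$, every closed interval $J\subseteq[\rho,n]$ of length $\delta$
contains a point $z$ with $|F(z)|>2\eta$.
\end{lemma}

\begin{proof}
Let $J'$ consist of the middle and the right thirds of $J$. On $J'$ we have $z-\rho\ge\delta/3$. By \eqref{eq:cauchy}, all derivatives of
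$F,f_1,\ldots,f_k$ of order at most $n$ are bounded on $J'$ by
\[
B_1=n!\,B\,(3/\delta)^n\le2^{\poly(n)}.
\]

Set $N=6n^3/\delta$. The middle third of $J$ contains at least $2n^3$ integer multiples of $1/N$.
Since $D_k$ is a nonzero integer polynomial of degree at most $n^3$, one of these points, say $y$, satisfies
$|D_k(y)|\ge N^{-n^3}$. Each $g_a$ is monic of degree less than $n$, with all roots in $[-n,\rho]$, so
$(\delta/3)^n\le g_a(y)\le(2n)^n$. Equality \eqref{eq:W} now shows that $|W_k(y)|\ge2^{-\poly(n)}$.

Adding all other columns of the Wronskian to the last one replaces $f_k$ with $F$. Therefore,
\[
|W_k(y)|\le k!\,B_1^{k-1}\max_{r<k}|F^{(r)}(y)|.
\]
Consequently, there is $r<n$ such that $|F^{(r)}(y)|\ge\alpha$, where $\alpha=2^{-\poly(n)}$.

Let $h=\min\{\delta/(3n),\,\alpha/(2nB_1)\}$. The interval $[y,y+rh]$ lies in $J'$, and the bound on $F^{(r+1)}$ ensures that
$|F^{(r)}|\ge\alpha/2$ throughout this interval. By the mean value theorem for finite differences,
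\[
\sum_{t=0}^r(-1)^{r-t}\binom rtF(y+th)=h^rF^{(r)}(\xi)\quad\text{for some }\xi\in[y,y+rh].
\]
It follows that $\max_J|F|\ge(h/2)^r\alpha/2\ge2^{-\poly(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm computes $\psi$, the degrees $d_i$, and the algebraic number $\rho$, and then proceeds in three steps.

\medskip\noindent
\textit{Step 1: Approximating $F$ by polynomials.}
Find a rational number $\sigma\in[\rho,\rho+\delta/2]$ of polynomial bit length, and put
\[
z_s=\sigma+\frac\delta2\Big(\frac32\Big)^s,\qquad I_s=[z_s,z_{s+1}].
\]
We consider only those $s\ge0$ for which $z_s\le n$. There are $O(n\log n)$ of them, and the intervals $I_s$ cover $[z_0,n]$.
The length of $I_s$ is $(z_s-\sigma)/2\le(z_s-\rho)/2$. By \eqref{eq:cauchy}, the Taylor polynomial of $F$ of degree $L$
at $z_s$ differs from $F$ on $I_s$ by at most $B\,2^{-L}$. Choose $L\le\poly(n)$ so that this is at most $\eta/2$.

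This Taylor polynomial equals $\sum_i\sqrt{\phi_i(z_s)}\,t_i(z)$, where $t_i$ is the Taylor polynomial of
$(z-d_i)\sqrt{\phi_i(z)/\phi_i(z_s)}$. The polynomials $t_i$ have rational coefficients and can be computed in polynomial time
from the binomial series. Replacing the numbers $\sqrt{\phi_i(z_s)}$ with rational approximations
correct to polynomially many bits, we obtain $T_s\in\bQ[z]$ such that
\begin{equation}\label{eq:approx}
|F-T_s|\le\eta\quad\text{on }I_s .
\end{equation}

\medskip\noindent
\textit{Step 2: A list of polynomial size.}
Let $Y$ consist of the points $z_s$ and, for each nonconstant $T_s$, of the roots of $T_s^2-\eta^2$ in $I_s$.
The set $Y$ has polynomial size.

We claim that the largest eigenvalue $\lambda$ of any realization is within distance $\delta$ of a point of $Y$.
This is clear if $\lambda\le z_0$, because $\rho\le\lambda$ and $z_0\le\rho+\delta$. Otherwise, $\lambda\in I_s$ for some $s$, and
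$F(\lambda)=0$ by Lemma~\ref{lem:key}. By \eqref{eq:approx}, $|T_s(\lambda)|\le\eta$. Let $y$ be the smallest point of $I_s$ such that
$|T_s|\le\eta$ on $[y,\lambda]$. Either $y=z_s$, or $T_s$ is nonconstant and $|T_s(y)|=\eta$. In both cases, $y\in Y$.
Using \eqref{eq:approx} again, we see that $|F|\le2\eta$ on $[y,\lambda]$. Lemma~\ref{lem:flat} implies that $\lambda-y<\delta$, as claimed.

For each $y\in Y$, compute a rational number $\tilde y$ with $|\tilde y-y|\le\delta$, and list the at most three integers $c$ with $|c+\psi(\tilde y)|\le1$.
By the claim and \eqref{eq:lip}, the constant term $-\psi(\lambda)$ of every realization is listed.

\medskip\noindent
\textit{Step 3: Shortening the list.}
For each listed $c$, find the largest real root $\theta$ of $\psi+c$, discarding $c$ if there is none.
Output $\psi+c$ if one of the following conditions holds:
\begin{itemize}
\item $\theta=\rho$;
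\item $\theta>\rho$, the numbers $u_i=\sqrt{\phi_i(\theta)/\phi_1(\theta)}$ belong to $\bQ(\theta)$, and $\sum_i(\theta-d_i)u_i=0$.
\end{itemize}
As noted in Section~\ref{ss:direct}, these conditions can be checked exactly in polynomial time.
By Lemmas~\ref{lem:perron} and~\ref{lem:key}, the characteristic polynomial of every realization is output.
On the other hand, every output polynomial is of the form $\psi-\psi(\theta)$, where $\theta$ is either $\rho$ or a zero of $F$ in $(\rho,\infty)$.
By Lemma~\ref{lem:count}, there are at most $n^4$ such polynomials.
\end{proof}

\section{The role of the degrees}

The proof uses the fact that the entries of $A$ are $0$ and $1$ in an essential way. Closed walks of length $2$ reveal the
row sums of the squared entries of $A$, and for a graph these are the row sums of $A$ itself.
Symmetry and non-negativity alone do not even make the list finite.

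\begin{remark}
Give positive weights $a$, $b$, and $c$ to the three perfect matchings of $K_4$. Let $e_1,e_2,e_3$ be the elementary
symmetric functions of $a^2,b^2,c^2$. All four vertex-deleted subgraphs have characteristic polynomial
$z^3-e_1z-2\sqrt{e_3}$, while the determinant of the weighted adjacency matrix is $e_1^2-4e_2$.
Starting from distinct weights, we can vary $e_2$ continuously while keeping $e_1$ and $e_3$ fixed.
Thus, a single weighted polynomial deck is compatible with a continuum of characteristic polynomials.
\end{remark}

\begin{open}
Is the number of characteristic polynomials compatible with a polynomial deck bounded by an absolute constant?
By Lemma~\ref{lem:key}, it would suffice to bound by a constant the number of zeros $\theta>\rho$ of $F$ for which
$\psi(\theta)$ is an integer and $\psi-\psi(\theta)$ has only real roots.
\end{open}

\begin{thebibliography}{99}

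\bibitem{AFKV}
V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky.
On a hierarchy of spectral invariants for graphs. arXiv:2310.04391. Preliminary version in STACS 2024.

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BKLNZ}
G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov, and D.~Zakharov.
Estimating the number of real zeros of linear combinations of radicals of polynomials. arXiv:2609.02871.

\bibitem{CRS}
D.~Cvetkovi\'c, P.~Rowlinson, and S.~Simi\'c. \emph{Eigenspaces of Graphs}. Cambridge University Press, 1997.

\bibitem{Fuerer}
M.~F\"urer. On the power of combinatorial and spectral invariants.
\emph{Linear Algebra Appl.} 432:2373--2380, 2010.

\bibitem{Gai}
J.~Gai, Y.~Du, B.~Zhang, H.~Maron, and L.~Wang.
Homomorphism expressivity of spectral invariant graph neural networks. ICLR 2025.

\bibitem{GC}
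I.~Gutman and D.~Cvetkovi\'c. The reconstruction problem for characteristic polynomials of graphs.
\emph{Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.} 498--541:45--48, 1975.

\bibitem{Hagos}
E.~M.~Hagos. The characteristic polynomial of a graph is reconstructible from the characteristic polynomials of its
vertex-deleted subgraphs and their complements. \emph{Electron. J. Combin.} 7:R12, 2000.

\bibitem{KS}
N.~Kayal and C.~Saha. On the sum of square roots of polynomials and related problems.
\emph{ACM Trans. Comput. Theory} 4(4), 2012.

\bibitem{KPT}
P.~Koiran, N.~Portier, and S.~Tavenas. A Wronskian approach to the real $\tau$-conjecture.
\emph{J. Symbolic Comput.} 68:195--214, 2015. arXiv:1205.1015.

\bibitem{Landau}
S.~Landau. Factoring polynomials over algebraic number fields. \emph{SIAM J. Comput.} 14:184--195, 1985.

\bibitem{LLL}
A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz. Factoring polynomials with rational coefficients.
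\emph{Math. Ann.} 261:515--534, 1982.

\bibitem{SS}
I.~Sciriha and Z.~Stani\'c. The polynomial reconstruction problem: the first 50 years.
\emph{Discrete Math.} 346:113349, 2023.

\bibitem{Spier}
T.~J.~Spier. Efficient reconstruction of the characteristic polynomial. arXiv:2503.17853.

\bibitem{Tutte}
W.~T.~Tutte. All the king's horses: a guide to reconstruction.
In \emph{Graph Theory and Related Topics}, pages 15--33. Academic Press, 1979.

\bibitem{VP}
M.~Voorhoeve and A.~J.~van der Poorten. Wronskian determinants and the zeros of certain functions.
\emph{Indag. Math.} 37:417--424, 1975.

\bibitem{Xiang}
Z.~Xiang. Almost all graphs are determined by their generalized spectrum. arXiv:2610.11047.

\end{thebibliography}

\end{document}
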